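# The sharp lower bound for the radius of a Weinstein neighbourhood

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the radius of the Weinstein neighbourhood of a Lagrangian submanifold from below, sharply, in terms of its normal injectivity radius, its second fundamental form, and an upper bound for the sectional curvature. A second sharp estimate uses only the normal injectivity radius and a lower curvature bound. No derivatives of these tensors enter, and the almost complex structure need not be integrable. In $\mathbb C^n$, the Weinstein radius is at least half the reach, and $1/2$ is optimal for every $n$. The constant $10^{-7729}$ in Yamamoto's two theorems is replaced by $\sqrt2-1$ and $17/16$, respectively.

## 1. Introduction

### 1.1 Setting

Let $(M^{2n},\omega)$ be a symplectic manifold with a compatible almost complex structure $J$ and metric $g=\omega(\cdot,J\cdot)$. Unless stated otherwise, $J$ need not be integrable and $M$ need not be complete. Let $i:L\to M$ be a Lagrangian immersion of a connected manifold whose induced metric is complete. We write $|\mathrm{II}|\le A$ to mean $|\mathrm{II}(X,X)|\le A|X|^2$ for all $X\in TL$.

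Let $\pi:E\to L$ be the normal bundle, and identify $L$ with its zero section. The map $v\mapsto-\omega(v,\cdot)$ identifies $E$ isometrically with $T^*L$. The tautological form and the canonical symplectic form become
$$\alpha_v(X)=-\omega(v,d\pi X),\qquad \omega_0=-d\alpha .$$
Let $F(v)=\exp_{\pi(v)}v$ be the normal exponential map. We write $D_r$ for $\{v\in E:|v|<r\}$ with the form $\omega_0$. We write $N_\rho$ for $\{v\in E:|v|<\rho\}$ regarded as a domain for $F$.

We use three radii. Each is the supremum of those $r$ for which the indicated map exists.

* $r_W(L)$: a symplectic embedding $D_r\to M$ extending $i$.
* $r_W^{\rm imm}(L)$: a symplectic immersion $D_r\to M$ extending $i$.
* $r_W^{\exp}(L)$: a symplectic embedding $D_r\to(N_\rho,F^*\omega)$ that is the identity on $L$, for some $\rho$ such that $F$ is a local diffeomorphism on $N_\rho$.

Clearly $r_W^{\rm imm}\ge r_W^{\exp}$. For embedded $L$, let $\tau$ be the normal injectivity radius, that is, the largest $\rho$ such that $F$ is defined and is an embedding on $N_\rho$. For compact $L\subset\mathbb C^n$ this is the reach. Put $\operatorname{emb}(L)=\sup_{x\ne y}d_L(x,y)/d_M(x,y)\ge1$.

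### 1.2 Previous results

The best general explicit lower bounds I know for $r_W$ and $r_W^{\exp}$ are due to Yamamoto [Y]. For complete Kähler $M$, put
$$B=\max_{j=0,1,2}\Big\{\sup|\nabla^jR_M|^{\frac1{j+2}},\ \sup|\nabla^j\mathrm{II}|^{\frac1{j+1}}\Big\},\qquad B_*=3\operatorname{emb}(L)\max\Big\{B,\frac1{\operatorname{inj}M}\Big\}.$$
He proves
$$r_W^{\rm imm}(L)\ge \frac{10^{-7729}}B,\qquad\text{and, for compact embedded }L,\qquad r_W(L)\ge\frac{10^{-7729}}{B_*}.$$
His proof of the first inequality in fact bounds $r_W^{\exp}$.

Arbitrary immersions are flexible. Kim and Wan [KW, Theorem 3.1], building on work including [DI], prove the following: for any symplectic form on the total space of a vector bundle, the total space immerses symplectically into any neighbourhood of the zero section, by a map equal to the identity near that section. Combined with Weinstein's theorem, this gives $r_W^{\rm imm}=\infty$ for every $L$. We do not use this fact, but it shows that the quantitative problem concerns $r_W$ and $r_W^{\exp}$.

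Upper bounds for the size of Weinstein neighbourhoods are studied in [Z, EGM, MO, STV].

### 1.3 New results

Let $\operatorname{sn}_K$ solve $f''+Kf=0$ with $f(0)=0$ and $f'(0)=1$. Put $\operatorname{cs}_K=\operatorname{sn}_K'$ and $\operatorname{tn}_K=\operatorname{sn}_K/\operatorname{cs}_K$. For $K\in\mathbb R$ and $A\ge0$, define
$$h(s)=\operatorname{cs}_K(s)-A\operatorname{sn}_K(s),\qquad H(t)=\int_0^th(s)\,ds, \tag{1}$$
and let $\rho_0\in(0,\infty]$ be the first positive zero of $h$. It is finite exactly when $A^2+K>0$. In that case
$$h(s)=\frac{\operatorname{sn}_K(\rho_0-s)}{\operatorname{sn}_K(\rho_0)},\qquad H(\rho_0)=\operatorname{tn}_K(\rho_0/2)=\frac1{A+\sqrt{A^2+K}} . \tag{2}$$

**Theorem A.** *Suppose that $\sec_M\le K$ and $|\mathrm{II}|\le A$. Let $0<\rho\le\rho_0$, and suppose that $F$ is defined on $N_\rho$. Then $F$ is a local diffeomorphism on $N_\rho$, and there is a symplectic embedding*
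$$\Psi:D_{H(\rho)}\to(N_\rho,F^*\omega)\quad\text{with}\quad\Psi|_L=\mathrm{id},\qquad H(|\Psi(v)|)\le|v|.$$
*In particular, if $L$ is embedded,*
$$r_W(L)\ge H(\min\{\tau,\rho_0\}). \tag{3}$$

**Theorem B.** *Suppose that $\sec_M\ge k$ and that $F$ is defined and is a local diffeomorphism on $N_\rho$, where $0<\rho<\infty$. Then $D_{\operatorname{tn}_k(\rho/2)}$ embeds symplectically in $(N_\rho,F^*\omega)$ by a map that is the identity on $L$. In particular, if $L$ is embedded,*
$$r_W(L)\ge\operatorname{tn}_k(\tau/2). \tag{4}$$

For $k=1,0,-1$, the right side of (4) is $\tan(\tau/2)$, $\tau/2$, $\tanh(\tau/2)$. If $\tau=\infty$, it is read as a limit. In both theorems the curvature bound is needed only on planes tangent to the geodesics normal to $L$.

In terms of Yamamoto's quantities we obtain the following.

**Corollary C.** *Let $M$ be complete, with $\sec_M\le b^2$ and $|\mathrm{II}|\le b$ for some $b>0$. Then*
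$$r_W^{\exp}(L)\ge\frac{\sqrt2-1}{b}.$$
*If also $\operatorname{inj}M\ge1/b$, and $L$ is embedded with $\operatorname{emb}(L)<\infty$, then*
$$r_W(L)\ge\frac{17}{24\,(1+\operatorname{emb}(L))\,b}.$$
*In particular, under the hypotheses of* [Y],
$$r_W^{\exp}(L)\ge\frac{\sqrt2-1}{B},\qquad r_W(L)\ge\frac{17}{16\,B_*}.$$

**Theorem D (sharpness).** *Let $n\ge1$.*

(a) *Let $K\ge0$ and $A\ge 0$, and let $\rho\in(0,\rho_0]$ be finite. There is a Lagrangian torus $L$ in an open Kähler $2n$-manifold with $\sec\le K$, $|\mathrm{II}|\le A$, $\tau=\rho$ and $r_W(L)=H(\rho)$. For $n=1$, this holds for every real $K$.*

(b) *Let $\Sigma_\kappa$ be the complete simply connected surface of curvature $\kappa$. Let $C\subset\Sigma_\kappa$ be a circle of radius $R$, with $R<\pi/(2\sqrt\kappa)$ if $\kappa>0$. Then $L=C^n\subset\Sigma_\kappa^n$ has $\tau=R$ and*
$$r_W(L)=r_W^{\exp}(L)=\operatorname{tn}_\kappa(R/2).$$
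*These complete Kähler examples give equality in (3) when $K=\kappa\ge0$, and in (4) when $k=\kappa\le0$.*

With operator norms, the example $\kappa=1$, $R=\pi/4$ has $B=1$ and $r_W^{\exp}=\sqrt2-1$. So that constant is optimal in every dimension. A round circle in $\mathbb C$ has $r_WB_*=3\pi/4$, so the optimal constant for $B_*$ lies between $17/16$ and $3\pi/4$. For $n\ge2$, I do not claim that (3) is sharp when $K<0$, or that (4) is sharp when $k>0$.

### 1.4 Method

In place of the Moser isotopy used in [Y], we linearise a Liouville vector field. This is a known proof of the qualitative Weinstein theorem, and we follow Meinrenken [Me, §4.1]. Riemannian comparison has been combined with Liouville flows before, in McDuff's work on nonpositively curved Kähler manifolds [Mc].

The key estimate here is that the Liouville field $Z$ of the radial primitive of $\omega$ satisfies
$$Z\big(H(|v|)\big)\le H(|v|).$$
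The Liouville field of $T^*L$ satisfies the corresponding equality with $|v|$ in place of $H(|v|)$. Comparing the two flows therefore loses no constant.

## 2. Jacobi fields

Suppose that $F$ is defined on $N_\rho$. Let $u\in E$ be a unit vector, and put $\gamma(s)=F(su)$ for $0\le s<\rho$. A curve $u(\varepsilon)$ of unit normal vectors with $u(0)=u$ defines a Jacobi field
$$Y(s)=\partial_\varepsilon|_{\varepsilon=0}F(su(\varepsilon)).$$
Call these fields *admissible*. We use the following standard facts.

* The admissible fields along $\gamma$ form a vector space of dimension $2n-1$. They are orthogonal to $\gamma'$ (the Gauss lemma).
* They satisfy $Y(0)\in TL$ and $\langle Y'(0),Y(0)\rangle=-\langle\mathrm{II}(Y(0),Y(0)),u\rangle$.
* The map $F$ is a local diffeomorphism along $L$. It is one at $tu$, for $t>0$, exactly when no nonzero admissible field vanishes at $t$.

For a smooth function $h:[0,\rho)\to(0,\infty)$ with $h(0)=1$, consider the condition

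> $(*_h)$ For every admissible $Y$, the function $|Y|/h$ is nondecreasing on $[0,\rho)$.

Put $w=h'/h$ and $Q=\langle Y',Y\rangle-w|Y|^2$. Since $(|Y|^2/h^2)'=2Q/h^2$, condition $(*_h)$ says that $Q\ge0$ for all admissible $Y$.

The next two lemmas are classical comparison arguments (compare [W] and [GW]). We include their proofs.

**Lemma 1.** *Under the hypotheses of Theorem A, $(*_h)$ holds for the function $h$ in (1).*

*Proof.* We have $w(0)=-A$ and $w'=-K-w^2$. Hence
$$Q(0)=-\langle\mathrm{II}(Y(0),Y(0)),u\rangle+A|Y(0)|^2\ge0 .$$
By the Jacobi equation,
$$Q'=|Y'-wY|^2+K|Y|^2-\langle R_M(Y,\gamma')\gamma',Y\rangle\ge0 .\qquad\square$$

**Lemma 2.** *Under the hypotheses of Theorem B, we have $\rho\le\pi/(2\sqrt k)$ if $k>0$. Moreover, $(*_h)$ holds for $h(s)=\operatorname{sn}_k(\rho-s)/\operatorname{sn}_k(\rho)$.*

*Proof.* First assume that $k\rho^2<\pi^2$. For $0<s<\rho$, the rule $S(s)Y(s)=Y'(s)$, with $Y$ admissible, defines an endomorphism of $\gamma'(s)^\perp$. It is the shape operator of the immersed tube of radius $s$. Thus it is symmetric and satisfies
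$$S'+S^2+R_M(\cdot,\gamma')\gamma'=0.$$
Let $V\perp\gamma'$ be a parallel unit field, and put $f=\langle SV,V\rangle$. Then $f'\le-|SV|^2-k\le-f^2-k$.

Fix $\sigma\in(0,\rho)$ and put $z(s)=\operatorname{sn}_k(\sigma-s)$. On $(0,\sigma]$,
$$(z^2f-zz')'=2zz'f+z^2f'-z'^2+kz^2\le-(zf-z')^2\le0 .$$
The function $z^2f-zz'$ vanishes at $\sigma$, so $f\ge z'/z$ on $(0,\sigma)$. Letting $\sigma\to\rho$ gives $S\ge(h'/h)\,\mathrm{Id}$. Hence $Q\ge0$ on $(0,\rho)$, and by continuity at $0$. This proves $(*_h)$.

For a unit vector $X\in T_{\pi(u)}L$, the inequality $Q(0)\ge0$ reads
$$\langle\mathrm{II}(X,X),u\rangle\le\operatorname{cs}_k(\rho)/\operatorname{sn}_k(\rho).$$
Using both $u$ and $-u$ gives $\operatorname{cs}_k(\rho)\ge0$.

Finally, suppose that $k>0$ and $\rho>\pi/(2\sqrt k)$. Apply the argument above to a radius $\rho'\le\rho$ strictly between $\pi/(2\sqrt k)$ and $\pi/\sqrt k$. It gives $\operatorname{cs}_k(\rho')\ge0$, a contradiction. So $\rho\le\pi/(2\sqrt k)$, and the initial assumption always holds. $\square$

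## 3. Comparison of Liouville flows

Let $m_t(v)=tv$, and let $\mathcal E$ be the Euler vector field of $E$, whose flow is $m_{e^t}$. A vector field $Z$ on $N_\rho$ is *Euler-like* if, for every smooth function $f$ vanishing on $L$, the function $Zf-f$ vanishes to second order on $L$, and $Z|_L=0$. We use the following result.

**Linearisation theorem** ([BLM]; in this form, [Me, Theorem 3.2]). *If $Z$ is Euler-like, there are a fibrewise star-shaped open neighbourhood $O\subset E$ of $L$ and an open embedding $\varphi:O\to N_\rho$ with the following properties: $\varphi$ is the identity on $L$, it induces the identity on the normal bundle of $L$, and $\varphi_*\mathcal E=Z$.*

**Proposition 3.** *Suppose that $F$ is defined on $N_\rho$, where $0<\rho\le\infty$. Suppose that $(*_h)$ holds for some smooth positive $h$ with $h(0)=1$, and put $H(t)=\int_0^th$. Then $F$ is a local diffeomorphism on $N_\rho$, and there is a symplectic embedding $\Psi:D_{H(\rho)}\to(N_\rho,F^*\omega)$ with $\Psi|_L=\mathrm{id}$ and $H(|\Psi(v)|)\le|v|$.*

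*Proof.* By $(*_h)$, an admissible field that vanishes at $t>0$ vanishes on $[0,t]$, and hence identically. So $F$ is a local diffeomorphism.

Pull $g$, $J$ and $\omega$ back to $N_\rho$, keeping their names. Let $r(v)=|v|$, and let $\partial_r$ be the radial unit field on $N_\rho\setminus L$. By the Gauss lemma, $\nabla r=\partial_r$.

Let $|u|=1$ and $0<t<\rho$. Any vector $X\perp\partial_r$ at $tu$ has the form $\partial_\varepsilon|_{0}\,tu(\varepsilon)$ with $|u(\varepsilon)|=1$. The corresponding admissible field is $Y(s)=dF(dm_{s/t}X)$. Thus $(*_h)$ gives
$$|dm_{s/t}X|\le\frac{h(s)}{h(t)}|X|\qquad(0\le s\le t). \tag{5}$$

*Step 1: the Liouville field.* Define a smooth one-form on $N_\rho$ by
$$\lambda_v(X)=\int_0^1\omega_{\sigma v}\big(\partial_\sigma m_\sigma(v),\,dm_\sigma X\big)\,d\sigma .$$
Since $L$ is Lagrangian, $m_0^*\omega=0$. The homotopy formula therefore gives $d\lambda=\omega$. Define $Z$ by $\iota_Z\omega=\lambda$, so that $\mathcal L_Z\omega=\omega$.

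At $v=tu$, the substitution $s=\sigma t$ gives
$$\lambda(X)=\int_0^t\omega_{su}(\partial_r,dm_{s/t}X)\,ds .$$
In particular $\lambda(\partial_r)=0$. For $X\perp\partial_r$, inequality (5) and the bound $|\omega(V,W)|\le|V||W|$ give $|\lambda(X)|\le|X|H(t)/h(t)$. Since $\lambda=g(JZ,\cdot)$ and $J$ is an isometry,
$$|Z|=|\lambda|\le\frac{H(r)}{h(r)}.$$
Now use $|dr|=1$, the case $s=0$ of (5), and $d\pi(\partial_r)=0$. On $N_\rho\setminus L$ we obtain
$$Z(H\circ r)\le H\circ r,\qquad |d\pi(Z)|\le\frac{H(r)}{h(r)^2}. \tag{6}$$

*Step 2: the chart near $L$.* Take local bundle coordinates $(q,y)$, linear in the fibre variable $y$, and write $X=(X_q,X_y)$. The normal space $JT_qL$ is Lagrangian, so $\omega_{(q,0)}$ vanishes on pairs of vertical vectors. It follows that both $\lambda_{(q,y)}(X)$ and $(\iota_{\mathcal E}\omega)_{(q,y)}(X)$ equal
$$\omega_{(q,0)}\big((0,y),(X_q,0)\big)+O(|y|^2|X|).$$
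Hence $Z=\mathcal E+O(|y|^2)$, and $Z$ is Euler-like. Let $\varphi:O\to N_\rho$ be its linearisation, and put $\omega'=\varphi^*\omega$.

We have $\mathcal L_{\mathcal E}\omega'=\omega'$, so $m_\sigma^*\omega'=\sigma\omega'$ for $0<\sigma\le1$. Therefore
$$(\iota_{\mathcal E}\omega')_{(q,y)}(X)=\omega'_{(q,\sigma y)}\big((0,y),(X_q,\sigma X_y)\big).$$
Let $\sigma\to0$. Along $L$, the differential $d\varphi$ fixes $TL$ and changes normal vectors only by vectors in $TL$. Since $L$ is Lagrangian, the limit is $\omega(y,X_q)=-\alpha(X)$. Thus $\iota_{\mathcal E}\omega'=-\alpha$. Applying $d$ gives
$$\varphi^*\omega=\omega_0 . \tag{7}$$

*Step 3: trajectories exist long enough.* Let $0<|v|<H(\rho)$. For $t\ll0$, the curve $c_v(t)=\varphi(e^tv)$ is a trajectory of $Z$. Extend it to its maximal interval $(-\infty,t_+)$. It never meets $L$, because $Z$ vanishes on $L$.

By (6), the function $e^{-t}H(r(c_v(t)))$ is nonincreasing. It tends to $|v|$ as $t\to-\infty$, because $H'(0)=1$ and $\varphi$ induces the identity on the normal bundle. So
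$$H(r(c_v(t)))\le e^t|v|\qquad(t<t_+). \tag{8}$$

Suppose that $t_+\le0$. By (8), the trajectory stays in $\{r\le\rho'\}$, where $\rho'=H^{-1}(|v|)<\rho$. By (6), its projection to $L$ has speed at most $\max_{[0,\rho']}H/h^2$. Since $L$ is complete, $c_v([t_+-1,t_+))$ lies in a compact subset of $N_\rho$. This contradicts maximality. Hence $t_+>0$.

*Step 4: the global chart.* Put $\Psi(v)=c_v(0)$ for $0<|v|<H(\rho)$, and put $\Psi|_L=\mathrm{id}$. Let $\phi_t$ be the local flow of $Z$. On any relatively compact open subset of $D_{H(\rho)}$ we have, for all sufficiently large $T$,
$$\Psi=\phi_T\circ\varphi\circ m_{e^{-T}} .$$
Each factor is an injective local diffeomorphism on its domain. So $\Psi$ is a smooth open embedding. We have $\phi_T^*\omega=e^T\omega$ and $m_{e^{-T}}^*\omega_0=e^{-T}\omega_0$, so (7) gives $\Psi^*\omega=\omega_0$. Finally, (8) at $t=0$ gives $H(|\Psi(v)|)\le|v|$. $\square$

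**Proof of Theorems A and B.** Apply Proposition 3, using Lemma 1 or Lemma 2. In the second case,
$$H(\rho)=\frac1{\operatorname{sn}_k(\rho)}\int_0^\rho\operatorname{sn}_k(s)\,ds=\operatorname{tn}_k(\rho/2).$$
If $\rho\le\tau$, then $F\circ\Psi$ is a symplectic embedding into $M$. This gives (3) and (4). $\square$

## 4. Proof of Corollary C

The next lemma sharpens the injectivity estimate in [Y, §9].

**Lemma 4.** *Let $M$ be complete, with $\sec_M\le K$ and $|\mathrm{II}|\le A$, where $K\ge0$ and $A^2+K>0$. Let $L$ be embedded, with $\Lambda=\operatorname{emb}(L)<\infty$. Then*
$$\tau\ge\rho:=\min\Big\{\frac{\operatorname{inj}M}{1+\Lambda},\ \frac{2\rho_0}{2+\Lambda}\Big\}.$$

*Proof.* We may assume that $\rho>0$. Since $\rho<\rho_0$, Theorem A shows that $F$ is a local diffeomorphism on $N_\rho$. It remains to prove injectivity.

Suppose that $F(v_0)=F(v_1)=o$, with $v_0\ne v_1$ and $a=\max_j|v_j|<\rho$. Since $a<\operatorname{inj}M$, the base points $x_j=\pi(v_j)$ are distinct. Join them by a minimising unit-speed geodesic $c:[0,T]\to L$ of $L$. Then $0<T\le2a\Lambda$. The distance $d(t)=d_M(o,c(t))$ satisfies
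$$d(t)\le a+\min\{t,T-t\}\le a(1+\Lambda)<\min\{\operatorname{inj}M,\,2\rho_0\}.$$
Also $2\rho_0\le\pi/\sqrt K$ if $K>0$.

On the ball about $o$ of radius $\min\{\operatorname{inj}M,2\rho_0\}$, the function
$$G(x)=\int_0^{d_M(o,x)}\operatorname{sn}_K(s)\,ds$$
is smooth. The Hessian comparison theorem gives $\operatorname{Hess}G\ge\operatorname{cs}_K(d_M(o,\cdot))\,g$ there. Since $\nabla_{c'}c'=\mathrm{II}(c',c')$,
$$(G\circ c)''\ge\operatorname{cs}_K(d)-A\operatorname{sn}_K(d)=h(d).$$

The minimising geodesic from $x_j$ to $o$ is $s\mapsto F(sv_j)$, which is normal to $L$. So $(G\circ c)'$ vanishes at $0$ and at $T$. By (2), $h$ is strictly decreasing on $[0,2\rho_0]$ and odd about $\rho_0$. Integrating gives
$$0\ge\int_0^Th(d(t))\,dt\ge2\int_a^{a+T/2}h(s)\,ds .$$
The last interval lies in $[0,2\rho_0]$, and its midpoint is $a+T/4\le a(2+\Lambda)/2<\rho_0$. The last integral is therefore positive, a contradiction. $\square$

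**Proof of Corollary C.** Take $K=b^2$ and $A=b$. Then
$$\rho_0=\frac\pi{4b},\qquad H(x/b)=\frac{\sin x+\cos x-1}b .$$
Theorem A with $\rho=\rho_0$ gives the first assertion.

For the second, put $x=1/(1+\Lambda)\le\frac12$. Since $(1+\Lambda)/(2+\Lambda)\ge\frac23>\frac2\pi$, Lemma 4 gives $\tau\ge x/b$. By (3),
$$b\,r_W(L)\ge\sin x+\cos x-1\ge x-\frac{x^2}2-\frac{x^3}6\ge\frac{17}{24}x .$$

For the last two inequalities, take $b=B$ and $b=B_*/(3\Lambda)$, respectively, and use $1+\Lambda\le2\Lambda$. If the relevant constant is zero, let $b\to0$ instead. $\square$

## 5. Sharpness

We use two standard theorems.

* **Gromov [G].** A closed embedded exact Lagrangian submanifold of $T^*T^n$ meets the zero section.
* **Chekanov [C].** Let $L$ be a closed embedded Lagrangian submanifold of a geometrically bounded $(M,\omega,J')$. The displacement energy of $L$ is at least the infimum of the areas of nonconstant $J'$-holomorphic spheres in $M$ and nonconstant $J'$-holomorphic discs with boundary on $L$.

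We also use two elementary facts. The sectional curvatures of a product of surfaces of curvature $\kappa$ lie between $0$ and $\kappa$. A product of curves of geodesic curvature $A$ satisfies $|\mathrm{II}|\le A$.

### Proof of Theorem D(a)

Let $h$ be as in (1). It is positive on $(-\rho,\rho)$, because $h(-s)\ge h(s)>0$ for $0\le s<\rho$. Give
$$\Sigma=(\mathbb R/\mathbb Z)\times(-\rho,\rho)$$
the metric $h(s)^2dq^2+ds^2$. Its curvature is $K$, and the circle $C=\{s=0\}$ has geodesic curvature $A$. Then $L=C^n\subset M=\Sigma^n$ satisfies the stated bounds and has $\tau=\rho$. By Theorem A, $r_W(L)\ge H(\rho)$.

In the coordinates $p_j=H(s_j)$ we have $\omega=\sum dq_j\wedge dp_j$. This identifies $M$ with an open subset of $\{p_1<H(\rho)\}\subset T^*T^n$, and $L$ with the zero section.

Let $\Theta:D_r\to M$ be a symplectic embedding that is the identity on $L$, and let $0<c<r$. The closed forms $\Theta^*\alpha-\alpha$ and $\Theta^*dq_1-dq_1$ pull back to zero on $L$, so they are exact. Hence $\alpha-c\,dq_1$ is exact on the Lagrangian torus
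$$L_c=\Theta(\{p=(c,0,\dots,0)\}).$$
The fibrewise translate of $L_c$ by $-c\,dq_1$ is therefore exact. By Gromov's theorem, $L_c$ contains a point with $p_1=c$. So $c<H(\rho)$ for every $c<r$, and $r\le H(\rho)$. $\square$

### Proof of Theorem D(b)

The map $F$ is an embedding on $N_R$ and has critical points of norm $R$. So $\tau=R$ and $r_W^{\exp}\le r_W$.

For $\kappa\ge0$, apply Theorem A with $K=\kappa$ and $A=1/\operatorname{tn}_\kappa(R)$, so that $\rho_0=R$. For $\kappa\le0$, apply Theorem B with $k=\kappa$. In both cases $r_W^{\exp}\ge\operatorname{tn}_\kappa(R/2)$.

Let $\ell$ be the length of $C$, and let $a$ be the area of the disc of radius $R$ that it bounds. Then $a/\ell=\operatorname{tn}_\kappa(R/2)$. It remains to show that $r_W\le a/\ell$. Upper bounds of this kind are known (compare [EGM, STV]). We give a direct argument in the spirit of Duval's proof [D] of the reverse isoperimetric inequality.

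Write $T^*L=(\mathbb R/\ell\mathbb Z)^n\times\mathbb R^n$, with coordinates $(q,p)$. Let $J_0$ be the complex structure for which $q+\sqrt{-1}\,p$ is holomorphic. Let $\Theta:D_{r'}\to M=\Sigma_\kappa^n$ be a symplectic embedding that is the identity on $L$, and fix $0<r<r'$. Choose a compatible almost complex structure $J'$ on $M$ that equals $\Theta_*J_0$ near $\Theta(\{|p|\le r\})$ and is standard outside a compact set. It is geometrically bounded.

*Finding a disc.* The area of $\Sigma_\kappa$ exceeds $2a$. So $C$, and hence $L$, has displacement energy at most $a$. For every $\varepsilon>0$, Chekanov's theorem gives a $J'$-holomorphic sphere or disc with area in $(0,a+\varepsilon]$.

The symplectic area of any sphere in $M$ is zero if $\kappa\le0$, and is a multiple of $4\pi/\kappa>2a$ if $\kappa>0$. For small $\varepsilon$ we therefore obtain a disc $u:(\mathbb D,\partial\mathbb D)\to(M,L)$. Its boundary is not contractible in $L$, since otherwise we could cap it off in $L$ and obtain a sphere of the same area. Thus
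$$m=\int_{\partial\mathbb D}u^*dq\in\ell\mathbb Z^n\setminus\{0\}.$$

*Estimating its area.* Use $\Theta$ to regard $(q,p)$ as coordinates on its image. Let $s\in(0,r)$ be a regular value of $|p|\circ u$, and put $P=u^{-1}(\{|p|\le s\})$. This is a compact surface with boundary $\partial\mathbb D\sqcup\Gamma$, where $|p|=s$ on $\Gamma$. Omitting $u^*$ from the notation, Stokes' theorem gives
$$\int_P\omega=-\int_\Gamma p\cdot dq .$$

For $\delta>0$, consider the smooth convex function
$$f_\delta(p)=\sqrt{\big|p+\delta m/|m|\big|^2+\delta^4}.$$
By convexity, the two-form
$$-d(\nabla f_\delta\cdot dq)=\sum_{j,l}(\partial_j\partial_lf_\delta)\,dq_j\wedge dp_l$$
is nonnegative on $J_0$-complex lines. Integrating it over $P$ gives
$$0\le-\nabla f_\delta(0)\cdot m-\int_\Gamma\nabla f_\delta\cdot dq .$$
As $\delta\to0$, we have $\nabla f_\delta(0)\to m/|m|$, and $\nabla f_\delta\to p/s$ uniformly on $\{|p|=s\}$. Hence
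$$s\ell\le s|m|\le\int_P\omega\le a+\varepsilon .$$
By Sard's theorem we may let $s\to r$. Then let $\varepsilon\to0$ and $r\to r'$. This gives $r'\le a/\ell$, as required. $\square$

## References

[BLM] H. Bursztyn, H. Lima, E. Meinrenken, *Splitting theorems for Poisson and related structures*, J. Reine Angew. Math. 754 (2019).

[C] Yu. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998).

[D] J. Duval, *On a result by Y. Groman and J. P. Solomon*, Math. Ann. 364 (2016).

[DI] M. Datta, Md. R. Islam, *Submersions on open symplectic manifolds*, Topology Appl. 156 (2009).

[EGM] M. Entov, Y. Ganor, C. Membrez, *Lagrangian isotopies and symplectic function theory*, arXiv:1610.09631.

[G] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).

[GW] L. Guijarro, F. Wilhelm, *Focal radius, rigidity, and lower curvature bounds*, Proc. London Math. Soc. 116 (2018).

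[KW] I. Kim, X. Wan, *Kähler metrics on the space of convex real projective structures compatible with the Goldman symplectic form*, arXiv:2612.04081.

[Mc] D. McDuff, *The symplectic structure of Kähler manifolds of nonpositive curvature*, J. Differential Geom. 28 (1988).

[Me] E. Meinrenken, *Euler-like vector fields, normal forms, and isotropic embeddings*, Indag. Math. 32 (2021); arXiv:2001.10518.

[MO] C. Membrez, E. Opshtein, *$C^0$-rigidity of Lagrangian submanifolds and punctured holomorphic discs in the cotangent bundle*, Compos. Math. 157 (2021).

[STV] E. Shelukhin, D. Tonkonog, R. Vianna, *Geometry of symplectic flux and Lagrangian torus fibrations*, arXiv:1804.02044.

[W] F. Warner, *Extension of the Rauch comparison theorem to submanifolds*, Trans. Amer. Math. Soc. 122 (1966).

[Y] H. Yamamoto, *A lower bound for the radius of Weinstein's Lagrangian tubular neighborhood*, arXiv:2511.10973.

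[Z] K. Zehmisch, *The codisc radius capacity*, arXiv:1210.2378.
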